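\documentclass[12pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\PM}{\operatorname{PM}}
\newcommand{\IPPM}{\operatorname{IPPM}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Counting partition matrices to an arbitrary modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Partition matrix, inversion sequence, root of unity, equidistribution, local limit theorem, bijection.}
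\subjclass[2020]{05A15, 05A16, 05A19, 60C05}

\begin{document}

\begin{abstract}
Chern and Fu evaluated the inversion polynomial $S_n(q)$ of partition matrices at $q=-1$, which determines the distribution of $\inv$ modulo $2$. We treat every modulus. We evaluate $S_n(q)$ at all roots of unity, and prove that $\inv$ is asymptotically equidistributed modulo $d$ if and only if $d=o(n)$, with an error exponentially small in $n/d$. We also obtain a local limit theorem with an explicit non-Gaussian limit. At $q=-1$ we construct the bijection that Chern and Fu asked for. Finally, once the size of the last column is recorded, $-1$ is the only root of unity at which the cancellation is superexponential.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A \emph{partition matrix} on $[n]:=\{1,\dots,n\}$ is an upper-triangular square array of subsets of $[n]$ with three properties: its nonempty entries form a partition of $[n]$, no row or column is entirely empty, and the index of the column containing $i$ is weakly increasing in $i$. These matrices were introduced by Claesson, Dukes, and Kubitzke \cite{CDK}. Let $\PM_n$ be the set of them.

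The $j$-th \emph{column word} lists the row indices of the elements of column $j$, from the smallest element to the largest. A partition matrix of dimension $D$ is thus the same as a list of nonempty words $w_1,\dots,w_D$, with $w_j$ over the alphabet $[j]$, in which every letter of $[D]$ occurs. For example,
\begin{equation}\label{eq:example}
\begin{pmatrix}\{1\}&\{2,3\}&\varnothing\\ &\{4\}&\varnothing\\ &&\{5,6\}\end{pmatrix}
\quad\longleftrightarrow\quad (1,\ 112,\ 33).
\end{equation}

Let $\bI_n$ be the set of \emph{inversion sequences} $e=(e_1,\dots,e_n)$, that is, integer sequences with $0\le e_i<i$. The distinct entries of $e$ are its \emph{values}, and $\dist(e)$ is their number.

\begin{theorem}[Claesson--Dukes--Kubitzke {\cite[Theorem 3]{CDK}}]\label{th:CDK}
There is a bijection $\Pi:\PM_n\to\bI_n$ with the following property. Let $0=y_1<\dots<y_D$ be the values of $e=\Pi(P)$, and put $y_{D+1}:=n$. Then $i$ lies in row $r$ and column $j$ of $P$ if and only if $e_i=y_r$ and $y_j<i\le y_{j+1}$.
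\end{theorem}

Chern and Fu \cite{CF} defined $\inv(P)$ as the total number of inversions in the column words of $P$, and studied
\[
S_n(q):=\sum_{P\in\PM_n}q^{\inv(P)}.
\]
This polynomial equals the $n$-th Fishburn number at $q=0$ and $n!$ at $q=1$. Their main theorem gives a third value. Let $\bI_n(-,-,=)$ consist of the $e\in\bI_n$ in which every value occurs either once, or twice in adjacent positions. This class was studied by Martinez and Savage \cite{MS} and enumerated by Cao, Jin, and Lin \cite{CJL}.

\begin{theorem}[Chern--Fu {\cite[Theorem 1.4]{CF}}]\label{th:CF}
For $n\ge1$, we have $S_n(-1)=|\bI_n(-,-,=)|$.
\end{theorem}

\subsection{Main results and motivation}

Theorem~\ref{th:CF} describes how $\inv$ is distributed modulo $2$. Our aim is to describe its distribution modulo every $d\ge2$. We begin with the exact evaluation.

\begin{definition}\label{def:improper}
Cut each column word, from the left, into \emph{blocks} of length $d$ and a \emph{remainder} of length less than $d$. A partition matrix is \emph{$d$-improper} if each block is a constant word. Such matrices on $[n]$ form the set $\IPPM_n^{(d)}$.
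\end{definition}

For $d=2$ these are the improper partition matrices of \cite{CF}. Put
\[
G_m(k):=\sum_{w\in[k]^m}q^{\inv(w)}.
\]
These are the generalized Galois numbers; see \cite{BK,Jan}.

\begin{theorem}\label{th:roots}
Let $q=\zeta$ be a primitive $d$-th root of unity, where $d\ge2$. Then $S_n(\zeta)=\sum_{Q\in\IPPM_n^{(d)}}\zeta^{\inv(Q)}$, and
\begin{equation}\label{eq:roots}
1+\sum_{n\ge1}S_n(\zeta)t^n=\sum_{K\ge0}\ \prod_{k=1}^{K}\left(1-\frac{1-kt^d}{\sum_{m=0}^{d-1}G_m(k)t^m}\right).
\end{equation}
\end{theorem}

Chern and Fu proved Theorem~\ref{th:CF} by an involution followed by a generating function calculation, and asked for a bijection to replace the calculation \cite[Question 5.7]{CF}. Their \emph{semi-weight} of a matrix with column words $w_j$ is $v:=\sum_j\lceil |w_j|/2\rceil$.

\begin{theorem}\label{th:bij}
There is an explicit bijection $Q\mapsto f$ from $\IPPM_n^{(2)}$ to $\bI_n(-,-,=)$ with $v(Q)=\dist(f)$. For $n\ge2$, the entry of $Q$ containing $n$ has even cardinality if and only if $f_{n-1}=f_n$.
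\end{theorem}

The sums in Theorem~\ref{th:roots} have complex terms when $d\ge3$, so their size is a separate matter. Define the \emph{discrepancy}
\[
\disc_n(d):=\max_{r}\left|\frac{d}{n!}\,\#\{P\in\PM_n:\inv(P)\equiv r \pmod d\}-1\right|.
\]
Thus $\disc_n(2)=S_n(-1)/n!$. The following is our main result.

\begin{theorem}\label{th:main}
For any sequence of moduli $d=d_n\ge2$, we have $\disc_n(d)\to0$ if and only if $d=o(n)$. More precisely, the following hold.
\begin{enumerate}
\item There are absolute constants $C,c>0$ with $\disc_n(d)\le Ce^{-cn/d}$ for all $2\le d\le n$.
\item If $d/n\to\alpha\in(0,\infty)$, then $\disc_n(d)$ tends to a limit $\disc_\infty(\alpha)>0$, and
\[
\disc_\infty(\alpha)\sim\frac{2\pi}{\sqrt{\alpha\log(1/\alpha)}}\,e^{-\pi^2/(4\alpha)}\qquad(\alpha\to0).
\]
\end{enumerate}
\end{theorem}

Part (2) shows that the exponent $n/d$ in part (1) cannot be improved. The proof also determines the distribution of $\inv$ itself, which answers the second half of \cite[Question 5.2]{CF}. Let $\Phi$ be the standard normal distribution function, viewed as an entire function.

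\begin{theorem}\label{th:llt}
Uniformly in $k$, as $n\to\infty$,
\[
\frac{[q^k]S_n(q)}{n!}=\frac4n\,g\!\left(\frac{4k}{n}-\log n+2\right)+o\!\left(\frac1n\right).
\]
Here $g$ is the continuous, non-Gaussian probability density determined by
\begin{equation}\label{eq:L}
\int_\R e^{-sz}g(z)\,dz=\left(\frac s\pi\right)^{s+1/2}\int_\R\Phi(\ii\tau)^{-2s}\,d\tau\qquad(s>0).
\end{equation}
\end{theorem}

For $d=2$ the discrepancy decays faster than any exponential. Our last result shows that this is special to parity. Let $S_{n,r}(q)$ be the part of $S_n(q)$ coming from matrices with $r$ elements in the last column.

\begin{theorem}\label{th:exceptional}
We have $(\max_r|S_{n,r}(-1)|/n!)^{1/n}\to0$. In contrast, if $\zeta$ is a primitive $d$-th root of unity with $d\ge3$, then there are $c>0$ and $1\le r\le d-2$ such that $|S_{n,r}(\zeta)|\ge c^nn!$ for infinitely many $n$.
\end{theorem}

Since $S_{n,1}=S_{n-1}$, the lower bound holds for $S_n(\zeta)$ itself when $d=3$. For $d\ge4$ we have not been able to remove the refinement by $r$.

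\subsection{Outline}

Sections~\ref{sec:roots} and \ref{sec:bij} prove Theorems~\ref{th:roots} and \ref{th:bij}. Theorems~\ref{th:main} and \ref{th:llt} take two steps:
\begin{enumerate}
\item bound $S_n(q)$ on the whole unit circle (Section~\ref{sec:circle});
\item find its scaling limit near $q=1$ (Section~\ref{sec:limit}).
\end{enumerate}
Section~\ref{sec:main} combines them by Fourier inversion. This classical scheme was applied to inversions in a single random word by Janson \cite{Jan}. In our setting, the fluctuations come mainly from the lengths of the words. Theorem~\ref{th:exceptional} is proved in Section~\ref{sec:exceptional}, and Section~\ref{sec:outlook} lists what remains open.

\subsection{List of notation}

\begin{itemize}
\item $[m]_q!:=\prod_{k=1}^m(1+q+\dots+q^{k-1})$.
\item $\Delta p(k):=p(k+1)-p(k)$.
\item $\Prob$ and $\E$ refer to a uniformly random $e\in\bI_n$, identified with $\Pi^{-1}(e)$, or to its limiting process. The entries of $e$ are independent.
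\item $C$ and $c$ are positive constants which may change from line to line.
\end{itemize}

\section{Evaluation at roots of unity}\label{sec:roots}

Sorting words by the set of letters used shows that $G_m(k)$ is a linear combination of $\binom k0,\dots,\binom km$, in which $\binom km$ has coefficient $[m]_q!$. We regard it as a polynomial in $k$. Put
\[
H_k:=\sum_{m\ge0}G_m(k)t^m,\qquad \Omega_K:=\prod_{k=1}^K\left(1-\frac1{H_k}\right)=K!\,t^K+O(t^{K+1}).
\]

The next lemma comes from the usual sieve on empty rows. At $q=0$ it gives Zagier's series for the Fishburn numbers \cite{Zag}, and a different deformation of that series appears in \cite{ES}. It also supplies the expression sought in \cite[Question 5.1]{CF}.

\begin{lemma}\label{le:gf}
For every $q$ and every $r\ge1$,
\[
1+\sum_{n\ge1}S_n(q)t^n=\sum_{K\ge0}\Omega_K,\qquad
\sum_{n\ge1}S_{n,r}(q)t^n=t^r\sum_{K\ge0}\Omega_K\,\Delta G_r(K).
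\]
\end{lemma}

\begin{proof}
Apply inclusion--exclusion to the condition that every letter of $[D]$ occurs. A set $R\subseteq[D]$ of permitted letters contributes
\[
(-1)^{D-|R|}\prod_{j=1}^D\big(H_{|R\cap[j]|}-1\big).
\]
For $D\ge1$ this vanishes unless $1\in R$. If the $k$-th element of $R$ is followed by exactly $a$ consecutive elements of $[D]\setminus R$, these $a+1$ columns contribute $(-1)^a(H_k-1)^{a+1}$. The sum over $a\ge0$ is $1-1/H_k$. Hence the pairs $(D,R)$ with $|R|=K$ contribute $\Omega_K$, which proves the first identity.

For the second, sieve only the letters of $[D-1]$. When $K$ of them are permitted, the first $D-1$ columns contribute $\Omega_K$. The last word has length $r$, is over $K+1$ letters, and must contain the letter $D$. It therefore contributes $t^r\Delta G_r(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:roots}]
We use the cancellation behind the $q$-Lucas theorem, which for $d=2$ is the involution of \cite[Theorem 2.3]{CF}. Group together the matrices that differ by rearrangements inside blocks. Such rearrangements change only the inversions inside blocks. So a class contributes a power of $q$ times a product of $q$-multinomial coefficients $[d]_q!/([m_1]_q![m_2]_q!\cdots)$, one for each block. At $q=\zeta$ such a coefficient vanishes unless its block is constant. This proves the first assertion.

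The same argument applies to a single word. A constant block is involved in a multiple of $d$ inversions, so only the inversions of the remainder matter. Hence $H_k=(1-kt^d)^{-1}\sum_{m<d}G_m(k)t^m$, and Lemma~\ref{le:gf} gives \eqref{eq:roots}.
\end{proof}

For $d=2$ the remainders have no inversions. The grouping preserves column sizes, so
\begin{equation}\label{eq:positive}
0\le S_{n,r}(-1)\le S_n(-1)=|\IPPM_n^{(2)}|.
\end{equation}

\section{A bijection at $q=-1$}\label{sec:bij}

We start from the halving operation of \cite[Lemma 3.2]{CF}. We then match the result with the left-to-right growth of $\bI_n(-,-,=)$, for which see also \cite[Section 2.13]{MS}.

\begin{proof}[Proof of Theorem~\ref{th:bij}]
Let $Q\in\IPPM_n^{(2)}$ have dimension $D$. Delete the second, fourth, \dots\ letters from each column word. This gives a partition matrix $P$ on $[N]$, where $N=v(Q)$. The matrix $Q$ is determined by $P$ and the set $O\subseteq[D]$ of columns of odd size in $Q$. Every pair $(P,O)$ with $2N-|O|=n$ occurs.

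Let $e=\Pi(P)$, and let $p_1<\dots<p_D=N$ be the positions of the last occurrences of its $D$ values. Put $F:=\{p_j:j\in O\}$. Then $Q$ is equivalent to the pair $(e,F)$, which is subject only to $2N-|F|=n$ and to the condition $e_l\ne e_i$ for $i\in F$ and $l>i$.

We build $f$ from the empty word. For $i=1,\dots,N$, let $k_i$ be the rank of $e_i$ in
\[
U_i:=\{0,\dots,i-1\}\setminus\{e_l:l\in F,\ l<i\}.
\]
Append to $f$ the $k_i$-th smallest nonnegative integer not yet used in $f$, once if $i\in F$ and twice otherwise.

Let $a_i:=|F\cap[i-1]|$. Then $|U_i|=i-a_i$, and $U_i$ is exactly the set of admissible choices for $e_i$. On the other side, before step $i$ the word $f$ has length $2(i-1)-a_i$ and has $i-1$ values. So there are also exactly $i-a_i$ unused values admissible in the next position.

Hence the pairs $(e,F)$, and the sequences of $\bI_n(-,-,=)$ with $N$ values, are both in bijection with the same data: a set $F\subseteq[N]$ of size $2N-n$ and integers $1\le k_i\le i-a_i$.

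Finally, the entry of $Q$ containing $n$ has even cardinality exactly when $D\notin O$. This means $N\notin F$, that is, $f_{n-1}=f_n$.
\end{proof}

\begin{example}
The matrix \eqref{eq:example} halves to $(1,12,3)$, with $O=\{1,2\}$. Here $e=(0,0,1,3)$ and $F=\{2,3\}$. The ranks are $1,1,1,2$, and $f=(0,0,1,2,4,4)$.
\end{example}

If $f$ has $j$ repeated values, then $N=n-j$ and every $k_i$ is at most $j+1$. Thus $S_n(-1)\le2^n\max_j(j+1)^{n-j}$. Separating the cases $j\le\varepsilon n$ and $j>\varepsilon n$, we obtain
\begin{equation}\label{eq:superexp}
(S_n(-1)/n!)^{1/n}\to0.
\end{equation}

\section{Cancellation on the unit circle}\label{sec:circle}

\begin{theorem}\label{th:circle}
There are absolute constants $C,c>0$ such that, for all $n\ge1$ and $|\theta|\le\pi$,
\[
|S_n(e^{\ii\theta})|\le C\,n!\,e^{-cn|\theta|}.
\]
\end{theorem}

We may assume that $0<\theta\le\pi$. Put $q=e^{\ii\theta}$ and $\ell:=\lceil\theta^{-1/2}\rceil$, so that $1\le\theta\ell^2\le4$. The idea is to find many pairs of adjacent columns, of size about $\ell$, whose common boundary can be moved freely. The next lemma measures the gain from one such pair. Write $u_m:=[m]_q!/m!$ and $\kappa:=(1+2\cos\frac14)/3<1$.

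\begin{lemma}\label{le:phase}
The average of $u_mu_{M-m}$ over any $3\ell$ consecutive integers $m\in[1,M-1]$ has modulus at most $\kappa$.
\end{lemma}

\begin{proof}
We have
\[
u_m=e^{\ii\theta m(m-1)/4}\prod_{k=1}^m\frac{\sin(k\theta/2)}{k\sin(\theta/2)}.
\]
Each factor of the product lies in $[-1,1]$. A negative factor has $k\theta>2\pi$, so its modulus is at most $\pi/(k\theta)<1/2$.

Split the range into triples $m,m+\ell,m+2\ell$, and let $z_1,z_2,z_3$ be the corresponding terms. If some $|z_i|\le1/2$, then $|z_1+z_2+z_3|\le5/2<3\kappa$. Otherwise all the sine factors are positive, and
\[
\arg z_1-2\arg z_2+\arg z_3\equiv\theta\ell^2\pmod{2\pi}.
\]
As $\theta\ell^2\in[1,4]$, one of $z_1,z_3$ makes an angle of at least $1/2$ with $z_2$. Hence $|z_1+z_2+z_3|\le3\kappa$ in this case too.
\end{proof}

Put $J:=\lfloor n/(200\ell^2)\rfloor$. If $J=0$, then $n\theta<800$ and Theorem~\ref{th:circle} is trivial. So assume $J\ge1$, and set
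\[
B:=5\ell J\le\frac n{40\ell},\qquad R:=\left\lfloor\frac n{4\ell}\right\rfloor\ge\frac n{5\ell},\qquad a:=n-R-B\ge\frac n2.
\]
Divide the integers of $[a,a+B)$ into $J$ consecutive \emph{windows} of length $5\ell$. Divide each window into three consecutive parts, of lengths $\ell$, $3\ell$ and $\ell$. The entries $e_{y+1}$ with $y$ in a window are said to be \emph{attached} to it.

\begin{definition}
A window is \emph{good} for $e$ if
\begin{itemize}
\item[(G1)] the entries attached to it are distinct and less than $a$;
\item[(G2)] each of its three parts contains exactly one value of $e$.
\end{itemize}
\end{definition}

\begin{lemma}\label{le:good}
The number $X$ of good windows satisfies $\Prob(X\le cJ)\le e^{-cJ}$ for an absolute constant $c>0$.
\end{lemma}

\begin{proof}
For a given window, (G1) fails with probability at most $5\ell\cdot2B/(n/2)\le1/2$. Given (G1), the values in the window come only from the entries following the attached ones. There are between $R$ and $2R$ such entries, and each equals a given number of the window with probability between $1/n$ and $2/n$. So (G2) has conditional probability at least
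\[
R(R-1)(R-2)\,\frac{3\ell^3}{n^3}\left(1-\frac{10\ell}n\right)^{2R}.
\]
This is bounded below by a positive absolute constant, since $n\ge200\ell$. Hence $\E X\ge pJ$ for an absolute $p>0$.

The variable $X$ depends only on the at most $2R$ entries $e_i$ with $i>a$. Changing one entry changes $X$ by at most $3$. With the other entries fixed, $X$ is constant as long as $e_i$ avoids $[a,a+B)$ and the other entries attached to the same window, if there is one. This excludes at most $2B$ choices. So the variance of $X$ in $e_i$ is at most $9\cdot2B/(n/2)=36B/n$.

By independence and Jensen's inequality, the Doob martingale of $X$ has increments bounded by $3$, and its conditional variances sum to at most $2R\cdot36B/n\le90J$. Freedman's inequality \cite{Fre} bounds the probability of a downward deviation $x$ by $\exp(-x^2/(2V+2bx))$, when the increments are bounded by $b$ and the conditional variances sum to at most $V$. Take $x=pJ/2$.
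\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:circle}]
Consider a good window, containing the values $y<y'<y''$. By Theorem~\ref{th:CDK}, the positions in $(y,y']$ and in $(y',y'']$ form two adjacent columns. We allow two moves:
\begin{enumerate}
\item permute the entries in the positions $(y,y'']$;
\item replace all occurrences of $y'$ by another number from the middle part of the window.
\end{enumerate}
Both moves produce inversion sequences. Indeed, by (G1) the permuted entries are less than $a$, and $y'$ occurs only after the attached entries. Neither move changes the set of good windows. Moves for different good windows act on disjoint sets of positions, because an entry equal to $y'\ge a$ is never attached to a good window. Finally, all other columns keep their positions and the relative order of their entries.

The moves thus partition $\bI_n$ into classes. Within a class, the arrangements and the middle values for the good windows are uniform and independent. Given $y'$, the two column words have independent uniformly random permutation patterns. Their contribution to the mean of $q^{\inv}$ is therefore $u_mu_{M-m}$, with $m=y'-y$ and $M=y''-y$. By Lemma~\ref{le:phase}, the mean of $q^{\inv}$ over a class has modulus at most $\kappa^X$. Lemma~\ref{le:good} now gives
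\[
|S_n(q)|/n!\le\kappa^{cJ}+e^{-cJ},
\]
and $J\ge n\theta/800-1$.
\end{proof}

\section{The limit law}\label{sec:limit}

Let $T_1<T_2<\cdots$ be the points of a Poisson process on $[0,\infty)$ with intensity $y\,dy$, and let $T_0:=0$. Define
\[
Z:=\lim_{k\to\infty}\bigg(\sum_{j=1}^k(T_j-T_{j-1})^2-2\log T_k\bigg).
\]
The limit exists almost surely. Indeed, $T_k^2/2=E_1+\dots+E_k$ with independent standard exponential variables $E_j$. So almost surely $T_k^2=2k+O(k^{2/3})$ and $(T_k-T_{k-1})^2=E_k^2(1+O(k^{-1/3}))/(2k)$. Moreover, both $\sum(E_k^2-2)/k$ and $\sum E_k^2k^{-4/3}$ converge almost surely.

Let $\tau(y)$ be the distance from $y$ to the first point beyond $y$. Then $2\int_0^{T_k}\tau(y)\,dy=\sum_{j\le k}(T_j-T_{j-1})^2$. Since the gaps tend to zero,
\begin{equation}\label{eq:Ztau}
Z=\lim_{Y\to\infty}\left(2\int_0^Y\tau(y)\,dy-2\log Y\right).
\end{equation}

\subsection{Convergence in distribution}

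\begin{theorem}\label{th:weak}
The variables $Z_n:=4\inv/n-\log n+2$ converge in distribution to $Z$.
\end{theorem}

\begin{proof}
For $i<j$, let $\eta_{ij}$ indicate that $i$ and $j$ lie in the same column, that is, that $e$ has no value in $[i,j-1]$. With $h=j-i$,
\[
p_{ij}:=\E\eta_{ij}=\prod_{l=i+1}^j\frac il\prod_{l=j+1}^n\frac{l-h}l=\prod_{k=0}^{h-1}\frac i{n-k}.
\]
Since $\frac i{n-k}\le\frac{i+k}n\le\frac jn e^{-(h-k)/n}$, we have
\begin{equation}\label{eq:p}
(i/n)^h\le p_{ij}\le(j/n)^he^{-h^2/(2n)}.
\end{equation}

\emph{Step 1: reduction to column sizes.} We have $2\inv=W-U+V$, where
\[
W:=\sum_{i<j}\eta_{ij},\qquad U:=\sum_{i<j}\eta_{ij}\mathbf 1_{e_i=e_j},\qquad V:=\sum_{i<j}\eta_{ij}\operatorname{sgn}(e_i-e_j).
\]
Given $\eta_{ij}=1$, the entries $e_i$ and $e_j$ are independent and uniform on $[0,i-1]$. Hence $\E U=\sum p_{ij}/i=O(\sqrt n\log n)$.

Exchanging $e_i$ and $e_j$ when $\eta_{ij}=1$ preserves the set of values. So two terms of $V$ with no common index are orthogonal. For two terms with a common index, let $a<b$ be the extreme indices. Their product is at most $\eta_{ab}$ in modulus, and each $(a,b)$ arises $O(b-a)$ times. By \eqref{eq:p},
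\[
\E V^2\le C\sum_h h\,e^{-h^2/(2n)}\sum_{b\le n}(b/n)^h=O(n^{3/2}).
\]
It therefore suffices to prove the theorem with $2W$ in place of $4\inv$.

Fix $Y>0$ and put $N:=\lfloor n-Y\sqrt n\rfloor$. Write $W=W'+W''$, where $W'$ collects the terms with $j>N$.

\emph{Step 2: the bulk.} Summing the geometric series in \eqref{eq:p} gives
\[
\sum_{j\le N}\frac j{n-j}-\left(\frac n{n-N}\right)^2\le\E W''\le\sum_{j\le N}\frac j{n-j}.
\]
Hence $\E W''/n=\frac12\log n-\log Y-1+O(Y^{-2})+o(1)$.

Indicators of disjoint intervals have nonpositive covariance. This follows by applying $1-x-x'\le(1-x)(1-x')$ to each entry of $e$. For overlapping intervals, the product of the indicators is the indicator $\eta_{ab}$ of the union, and each $(a,b)$ arises at most $4(b-a)^2$ times. So
\[
\operatorname{Var}W''\le4\sum_{b\le N}\sum_{h\ge1}h^2(b/n)^h\le8\sum_{b\le N}\left(\frac n{n-b}\right)^3=O(n^2/Y^2).
\]
For $Y\ge1$ we conclude that
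\begin{equation}\label{eq:bulk}
\limsup_{n\to\infty}\E\big(2W''/n-\log n+2+2\log Y\big)^2=O(Y^{-2}).
\end{equation}

\emph{Step 3: the last columns.} Consider the point process $\{(n-v)/\sqrt n: v\text{ is a value of }e\}$. Let $A$ be a finite union of bounded intervals, and let $A_n$ be the corresponding set of integers $v$. An integer $v$ is a value with probability $1-v/n$, so the expected number of points in $A$ tends to $\int_Ay\,dy$. The probability that there is no point in $A$ is
\[
\prod_{l=1}^n\left(1-\frac{|A_n\cap[0,l-1]|}l\right)\longrightarrow\exp\left(-\int_Ay\,dy\right),
\]
because the subtracted terms are $O(n^{-1/2})$ and their sum is $\sum_{v\in A_n}\sum_{v<l\le n}1/l$. By Kallenberg's criterion \cite[Proposition 3.22]{Res}, convergence of these means and void probabilities implies convergence in distribution to the simple point process $\{T_k\}_{k\ge1}$.

Let $\tau_n$ be the analogue of $\tau$ for the discrete process. For fixed $j$, the sum $\sum_i\eta_{ij}$ equals $j-1-v$, where $v$ is the largest value below $j$. Hence
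\[
\frac{W'}n=\int_0^{(n-N)/\sqrt n}\tau_n(y)\,dy+O\!\left(\frac{n-N}{n}\right).
\]
The integral is jointly continuous in its upper limit and the point configuration, at every infinite locally finite configuration. So $W'/n$ converges in distribution to $\int_0^Y\tau(y)\,dy$. Let $Y\to\infty$, and use \eqref{eq:Ztau} and \eqref{eq:bulk}.
\end{proof}

\subsection{The Laplace transform}

Write $L(s):=\E e^{-sZ}$ and $I(s):=\int_\R\Phi(\ii\tau)^{-2s}\,d\tau$. Here $\Re\Phi(\ii\tau)=1/2$, and the principal power is taken.

\begin{lemma}\label{le:laplace}
For $s>0$, we have $L(s)=(s/\pi)^{s+1/2}I(s)$.
\end{lemma}

\begin{proof}
Put
\begin{equation}\label{eq:K}
K(\lambda):=\int_0^\infty e^{-\lambda h-sh^2}\,dh=\sqrt{\pi/s}\;e^{\lambda^2/(4s)}\,\Phi\big({-\lambda}/\sqrt{2s}\big).
\end{equation}
Integration by parts gives $2sK'=\lambda K-1$, and shows that $\lambda K(\lambda)\to1$ as $|\lambda|\to\infty$, uniformly in $\Re\lambda\ge0$. Also $\Re K>0$ on the imaginary axis, and hence in this half-plane by the maximum principle. So $\mu(\lambda):=e^{\lambda^2/2}K(\lambda)^{-2s}$ is analytic there, and $\mu'K=\mu$.

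For $y\ge0$, define
\[
\phi(y):=\frac1{\sqrt{2\pi}}\int_\R e^{-\ii\tau y}\mu(\ii\tau)\,d\tau.
\]
Integration by parts shows that $y\phi(y)$ is the same transform of $\mu'$. From $\mu'K=\mu$ we get
\begin{equation}\label{eq:harmonic}
\int_0^\infty(y+h)\,\phi(y+h)\,e^{-sh^2}\,dh=\phi(y).
\end{equation}
Shifting the contour to $\Re\lambda=y$ gives
\[
\psi_s(y):=e^{y^2/2}\phi(y)=\frac1{\sqrt{2\pi}}\int_\R e^{-\tau^2/2}K(y+\ii\tau)^{-2s}\,d\tau.
\]
Thus $\psi_s$ is real and continuous, and $\psi_s(y)\sim y^{2s}$ as $y\to\infty$.

Given $T_{k-1}=y$, the gap $T_k-y$ has density $(y+h)e^{(y^2-(y+h)^2)/2}$. So \eqref{eq:harmonic} says that
\[
M_k:=\psi_s(T_k)\exp\bigg(-s\sum_{j\le k}(T_j-T_{j-1})^2\bigg)
\]
is a martingale. It converges almost surely to $e^{-sZ}$. We have $\psi_s^2\le C\psi_{2s}+C'$ for constants depending on $s$, so the martingale for $2s$ gives $\E M_k^2\le C\psi_{2s}(0)+C'$. Hence $L(s)=\psi_s(0)$. Now substitute \eqref{eq:K} and rescale $\tau$.
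\end{proof}

In particular, $L$ is analytic for $\Re s>0$ and continuous for $\Re s\ge0$.

\begin{lemma}\label{le:decay}
As $\sigma\to+\infty$,
\[
|L(\pm\ii\sigma)|\sim\sqrt{\frac{2\pi\sigma}{\log\sigma}}\;e^{-\pi\sigma/2}.
\]
\end{lemma}

\begin{proof}
Let $\lambda(v)$ be the local solution of $\Phi(\lambda)=e^v$ with $\lambda(-\log2)=0$. Formula \eqref{eq:K} with $s=1/2$ shows that $|\Phi(-\lambda)|\le C|\Phi'(\lambda)|$ for $\Re\lambda\ge0$. Since $\Phi(\lambda)+\Phi(-\lambda)=1$, we have $\min(|\Phi|,|1-\Phi|)\le C|\Phi'|$ on the whole plane. Therefore
\begin{equation}\label{eq:derivative}
|\lambda'(v)|=\left|\frac{\Phi(\lambda)}{\Phi'(\lambda)}\right|\le C\max\big(1,|1-e^{-v}|^{-1}\big).
\end{equation}
As $\Phi'$ has no zeros, $\lambda$ continues analytically along every path avoiding $2\pi\ii\mathbb Z$, and \eqref{eq:derivative} holds on every branch.

Substitute $v=\log\Phi(\ii\tau)$ in $I(s)$. The new path runs from $+\infty-\ii\pi/2$ through $-\log2$ to $+\infty+\ii\pi/2$. For $0<\varepsilon\le1$, let $\mathcal H_\varepsilon$ be the contour that comes from infinity along the ray $\arg v=-\pi/4$, goes once clockwise around $|v|=\varepsilon$, and returns along the same ray. By \eqref{eq:derivative} we may deform the path to obtain, for $s>0$,
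\[
I(s)=\frac1\ii\int_{\mathcal H_\varepsilon}e^{-2sv}\lambda'(v)\,dv,
\]
where the branch is the one that is real at $v=-\varepsilon$. The right side is analytic for $-\pi/4<\arg s<3\pi/4$. So Lemma~\ref{le:laplace} extends to $s=\ii\sigma$, with $I$ given by this integral.

As $v\to0$ through negative reals, $\lambda(v)\sim\sqrt{2\log(1/|v|)}$. By \eqref{eq:derivative}, $\lambda(v)-\lambda(-|v|)=O(1)$ for $|v|\le1$ and $|\arg(-v)|\le2\pi$. Since $1-\Phi(\lambda)\sim\Phi'(\lambda)/\lambda$ in the right half-plane, it follows that
\begin{equation}\label{eq:local}
\lambda'(v)\sim\frac{-1}{v\sqrt{2\log(1/|v|)}}\qquad(v\to0,\ |\arg(-v)|\le2\pi).
\end{equation}

Take $\varepsilon=1/\sigma$ and $v=z/\sigma$. The quantity $\sqrt{2\log\sigma}\,\lambda'(z/\sigma)/\sigma$ tends to $-1/z$ on $\mathcal H_1$. It is uniformly bounded there, by \eqref{eq:local} for $|z|\le\sqrt\sigma$ and by \eqref{eq:derivative} for $|z|>\sqrt\sigma$. On the ray, $|e^{-2\ii z}|=e^{-\sqrt2|z|}$. Dominated convergence gives
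\[
\sqrt{2\log\sigma}\;I(\ii\sigma)\longrightarrow-\frac1\ii\int_{\mathcal H_1}e^{-2\ii z}\,\frac{dz}z=2\pi.
\]
Finally, $|(\ii\sigma/\pi)^{\ii\sigma+1/2}|=\sqrt{\sigma/\pi}\,e^{-\pi\sigma/2}$, and $L(-\ii\sigma)$ is the conjugate of $L(\ii\sigma)$.
\end{proof}

\section{Proofs of Theorems~\ref{th:main} and \ref{th:llt}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By orthogonality,
\begin{equation}\label{eq:fourier}
d\,\Prob(\inv\equiv r\bmod d)-1=\sum_{\substack{-d/2<k\le d/2\\k\ne0}}e^{-2\pi\ii kr/d}\,\frac{S_n(e^{2\pi\ii k/d})}{n!}.
\end{equation}
Theorem~\ref{th:circle} bounds the $k$-th term by $Ce^{-2\pi c|k|n/d}$. Summing the geometric series proves (1).

Suppose that $d/n\to\alpha\in(0,\infty)$. The $k$-th term of \eqref{eq:fourier} equals
\[
e^{\ii kx}\,\E\exp\left(\frac{\pi\ii kn}{2d}Z_n\right),\qquad x:=\frac{2\pi}d\left(\frac n4(\log n-2)-r\right).
\]
By Theorem~\ref{th:weak} and the bound just used, \eqref{eq:fourier} equals $F_\alpha(x)+o(1)$ uniformly in $r$, where
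\[
F_\alpha(x):=\sum_{k\ne0}L\!\left(-\frac{\pi\ii k}{2\alpha}\right)e^{\ii kx}.
\]
As $r$ varies, $x$ runs through $d$ equally spaced points modulo $2\pi$. Hence $\disc_n(d)$ tends to $\disc_\infty(\alpha):=\max|F_\alpha|$.

By Lemma~\ref{le:decay}, the Fourier coefficients of $F_\alpha$ are nonzero for large $|k|$, so $\disc_\infty(\alpha)>0$. The same lemma shows that the terms $k=\pm1$ dominate as $\alpha\to0$. So $\disc_\infty(\alpha)\sim2|L(\pi\ii/(2\alpha))|$, which is the formula in (2).

If $d/n\to\infty$, then $\disc_n(d)\ge|S_n(e^{2\pi\ii/d})|/n!\to1$ by Theorem~\ref{th:weak}. The first assertion now follows from (1) and (2) by passing to subsequences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:llt}]
By Lemma~\ref{le:decay}, $Z$ has a continuous density $g$, and it is not Gaussian. Lemma~\ref{le:laplace} gives \eqref{eq:L}. With $z=4k/n-\log n+2$, Fourier inversion gives
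\[
\frac n4\,\Prob(\inv=k)=\frac1{2\pi}\int_{-\pi n/4}^{\pi n/4}e^{-\ii\sigma z}\,\E e^{\ii\sigma Z_n}\,d\sigma.
\]
On this range $|\E e^{\ii\sigma Z_n}|\le Ce^{-4c|\sigma|}$ by Theorem~\ref{th:circle}. Also $\E e^{\ii\sigma Z_n}\to L(-\ii\sigma)$ by Theorem~\ref{th:weak}. By dominated convergence, the right side is $g(z)+o(1)$ uniformly in $z$.
\end{proof}

\section{Proof of Theorem~\ref{th:exceptional}}\label{sec:exceptional}

The assertion for $q=-1$ follows from \eqref{eq:positive} and \eqref{eq:superexp}. From now on, $q=\zeta$ has order $d\ge3$, and $\delta:=d-1$. Constants may depend on $\zeta$.

For a polynomial $p(k)$ with coefficients in $\mathbb C[t]$, define $\Lambda(p):=\sum_{K\ge0}\Omega_K\,p(K)$. Put
\[
c_j:=\Lambda\!\left(\binom kj\right)=j!\,t^j+O(t^{j+1}),\qquad c_{-1}:=0.
\]
Call a series $\sum f_nt^n$ \emph{small} if $|f_n|^{1/n}=o(n)$. For $r<d$, the polynomial $\Delta G_r$ has degree exactly $r-1$, because $[r]_\zeta!\ne0$. By Lemma~\ref{le:gf}, if the theorem fails, then $c_0,\dots,c_{d-3}$ are all small. We shall show that this is incompatible with the leading coefficient $m!$ of $c_m$ for large $m$.

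\begin{lemma}\label{le:rec}
Let $A(k):=kt^d+\sum_{r=1}^{\delta}G_r(k)t^r$ and $a_{j,i}:=\binom{j+i}i\Delta^iA(j)$. For $j\ge0$,
\begin{equation}\label{eq:rec}
\sum_{i=0}^\delta a_{j,i}\,c_{j+i-1}=(1-jt^d)c_j-(j+1)t^dc_{j+1}-\mathbf 1_{j=0}.
\end{equation}
\end{lemma}

\begin{proof}
By Section~\ref{sec:roots}, $H_k-1=A(k)/(1-kt^d)$. Hence $\Omega_K(A(K)+1-Kt^d)=\Omega_{K-1}A(K)$ for $K\ge1$. Multiply by $p(K)$ and sum. Since $A(0)=0$, this gives
\[
\Lambda\big((1-kt^d)p\big)=p(0)+\Lambda\big(\Delta(Ap)\big).
\]
Take $p=\binom kj$. Newton's expansion of $A$ at $j$ gives $A(k)\binom kj=\sum_ia_{j,i}\binom k{j+i}$, and \eqref{eq:rec} follows.
\end{proof}

Fix $X\ge1$, let $m\ge2X$, and put $\rho:=X/m$. For a series $f$, write $\|f\|_N:=\sum_{n\le N}|f_n|\rho^n$. These seminorms are submultiplicative.

In $a_{j,i}$, the coefficient of $t^r$ is $O((j+1)^r)$ for $r\le\delta$, and that of $t^d$ is $O(j+1)$. So every polynomial coefficient in \eqref{eq:rec} has norm at most $C(1+(j+1)\rho)^\delta$. Since $\delta\ge2$, the top coefficient is the monomial
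\[
a_{j,\delta}=\binom{j+\delta}\delta\,[\delta]_\zeta!\;t^\delta.
\]
For $N\ge\delta$, its term therefore satisfies
\[
\|a_{j,\delta}\,c_{j+\delta-1}\|_N\ge c\,((j+1)\rho)^\delta\,\|c_{j+\delta-1}\|_{N-\delta}.
\]

All other terms of \eqref{eq:rec} involve only $c_0,\dots,c_{j+\delta-2}$ and the constant $1\le\|c_0\|_N$, with one exception: the term $(j+1)t^dc_{j+1}$ when $\delta=2$. In that case $|[2]_\zeta!|=1$ and $\rho\le1/2$, so this term has at most half the norm of $a_{j,2}c_{j+1}$ and can be absorbed. As $1/\rho\le m$, we obtain
\[
\|c_{j+\delta-1}\|_{N-\delta}\le C\left(1+\frac m{j+1}\right)^\delta\max_{i\le j+\delta-2}\|c_i\|_N,
\]
with $C\ge1$ independent of $X,m,j$ and $N$.

Let $M_j:=\max_{i\le j+\delta-2}\|c_i\|_{dm-\delta j}$ for $0\le j\le m$. Iterating the last inequality gives
\[
(X/e)^m\le m!\,\rho^m=\|c_m\|_m\le M_m\le C^m\binom{2m}m^\delta M_0\le(4^\delta C)^mM_0.
\]
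Choose $X=2e\cdot4^\delta C$. Then $M_0\ge2^m$ for all large $m$.

On the other hand, if $c_0,\dots,c_{d-3}$ are small, then their $n$-th coefficients are $O((n/(dX))^n)$. Every term of $\|c_i\|_{dm}$ with $i\le d-3$ is then $O(1)$, so $M_0=O(m)$. This contradiction proves Theorem~\ref{th:exceptional}. \qed

\section{Outlook}\label{sec:outlook}

Theorem~\ref{th:exceptional} shows that $\disc_n(d)$ decays no faster than exponentially, along a subsequence, whenever $d$ is a fixed multiple of $3$. For the other moduli $d\ge4$, it does not exclude cancellation between different sizes of the last column.

\begin{question}
Is $\limsup_n(|S_n(\zeta)|/n!)^{1/n}>0$ for every root of unity $\zeta\ne-1$?
\end{question}

The constant $\pi^2/4$ in Theorem~\ref{th:main} is obtained by letting $n\to\infty$ first and $\alpha\to0$ afterwards.

\begin{question}
For which sequences $d\to\infty$ with $d=o(n)$ is $\log\disc_n(d)\sim-\pi^2n/(4d)$?
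\end{question}

The first half of \cite[Question 5.2]{CF}, on the unimodality of $S_n(q)$, is not settled here. By Theorem~\ref{th:llt}, an affirmative answer to it would imply one to the following.

\begin{question}
Is the density $g$ in \eqref{eq:L} unimodal?
\end{question}

\end{document}
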